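\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Alph{part}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\prop}{\operatorname{prop}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Compactly supported Parseval windows for almost every lattice]
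{Smooth compactly supported Parseval Gabor windows for almost every lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tight Gabor frames with smooth compactly supported windows are known to exist
on separable lattices of suitable density and on some related lattices. These
form a null set. We prove that such frames exist on almost every lattice of
density greater than one, in every dimension, and that the window can be
supported in any prescribed nonempty open set. The density threshold is sharp.
The result follows from an explicit Diophantine criterion and extends to
several windows. The window is built from a sequence of shrinking time scales,
each of which cancels the tails of the preceding one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A Gabor frame is most convenient when it is tight, so that one window serves
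for both analysis and synthesis, and when this window is smooth and has finite
duration. Caragea, Kolountzakis, and Pfander~\cite{CKP} recently determined
the lattices that carry a Schwartz-class window. For separable lattices they
proved more: the window can be taken Parseval and in $C_c^\infty$. They obtain
it from a tiling--packing theorem, which keeps distinct time shifts of the
window along the adjoint lattice disjoint.

On a typical lattice these time shifts are dense in $\R^d$. Every window then
overlaps infinitely many of its shifts, and infinitely many inner products have
to vanish by cancellation. We show that this can be arranged on almost every
lattice allowed by the Balian--Low theorem.

\medskip

For $z=(x,\omega)\in\R^{2d}$ put
$\pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$. Given a full-rank lattice
$\Lambda\subset\R^{2d}$, the system
$\G(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$ is a \emph{Parseval frame}
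if
\[
 \sum_{\lambda\in\Lambda}|\ip f{\pi(\lambda)g}|^2=\norm f_2^2,
 \qquad f\in L^2(\R^d).
\]
It is a \emph{frame} if the two sides are comparable. The \emph{density} of
$\Lambda$ is $1/\covol(\Lambda)$. With
$\sigma((x,\omega),(x',\omega'))=\omega'\cdot x-\omega\cdot x'$, the
\emph{adjoint lattice} is
$\Lambda^\circ=\{z:\sigma(z,\Lambda)\subset\Z\}$. ``Almost every lattice''
refers to Lebesgue measure on generator matrices. Vectors carry the maximum
norm $|\cdot|$.

\subsection{The generic existence theorem}

\begin{theorem}\label{thm:main}
Let $d\ge1$. For almost every lattice $\Lambda\subset\R^{2d}$, the following
are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a Schwartz function $g$ such that $\G(g,\Lambda)$ is a frame.
\item For every nonempty open set $O\subset\R^d$ there is
$g\in C_c^\infty(O)$ such that $\G(g,\Lambda)$ is a Parseval frame.
\item For every nonempty open set $O\subset\R^d$ there is $g$ with
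$\widehat g\in C_c^\infty(O)$ such that $\G(g,\Lambda)$ is a Parseval frame.
\item $\covol(\Lambda)<1$.
\end{enumerate}
\end{theorem}

By duality, almost every lattice of covolume greater than one carries an
\emph{orthonormal} Gabor system whose window is smooth and has arbitrarily
small support.

\subsection{An explicit arithmetic criterion}

Put $a_s(x,\omega)=(sx,\omega/s)$ for $s>0$. We consider two conditions on a
lattice $\Lambda$ of density $c$.
\begin{enumerate}
\item[(D)] There is $\tau>0$ such that $\dist(nc,\Z)\ge(2n)^{-\tau}$ for all
integers $n\ge1$.
\item[(R)] There are $s_k\to\infty$ with $\log s_{k+1}/\log s_k\to1$ such that
\[
 \inf\{|a_{s_k}\lambda|:k\ge1,\ \lambda\in\Lambda\setminus\{0\}\}>0.
\]
\end{enumerate}
Thus the density is Diophantine, and the orbit $a_s\Lambda$ returns to a
compact set of lattices without long delays.

\begin{theorem}\label{thm:explicit}
Suppose that $\covol(\Lambda)<1$ and that $\Lambda$ satisfies \textup{(D)} and
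\textup{(R)}. For every $\rho>0$ there is $g\in C_c^\infty(\R^d)$, supported in
$[-\rho,\rho]^d$, such that $\G(g,\Lambda)$ is a Parseval frame.
\end{theorem}

\begin{examples}
\begin{enumerate}[label=(\roman*)]
\item Every irrational algebraic density satisfies (D), by Liouville's theorem.
If $|x|\,|\omega|$ is bounded below on $\Lambda\setminus\{0\}$, then (R) holds
with $s_k=2^k$.
\item Embed $\Z[\sqrt2,\sqrt3]$ in $\R^4$ by its four real conjugates. The
product of the coordinates of a nonzero point is a nonzero integer. Hence
Theorem~\ref{thm:explicit} applies to the dilate of this lattice that has
density $2^{1/100}<1.007$.
\item Arbitrarily small supports are not available on every lattice. If
$(0,\eta)\in\Lambda^\circ$ with $\eta\ne0$, a Parseval window satisfies
$\int|g(t)|^2e^{2\pi i\eta\cdot t}\,dt=0$. It therefore cannot be supported in
$\{|\eta\cdot t|<1/4\}$. This applies to every separable lattice.
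\end{enumerate}
\end{examples}

The same method gives the optimal number of windows.

\begin{theorem}\label{thm:multi}
Let $Q\ge1$, and suppose that $\Lambda$ satisfies \textup{(D)}, \textup{(R)},
and $\covol(\Lambda)<Q$. For every $\rho>0$ there are
$g_1,\ldots,g_Q\in C_c^\infty(\R^d)$, supported in $[-\rho,\rho]^d$, such that
the systems $\G(g_j,\Lambda)$ together form a Parseval frame. In particular,
for almost every $\Lambda$, the least number of windows in a Parseval frame
with windows in $C_c^\infty$ is $\lfloor\covol(\Lambda)\rfloor+1$.
\end{theorem}

We do not determine the exceptional null set in Theorem~\ref{thm:main}. In
particular, our results say nothing about lattices of rational density.

\subsection*{Outline of the paper}
Section~\ref{sec:lit} reviews earlier work. Part~A constructs, at each time
scale $1/s_k$, a rapidly decaying Parseval window together with auxiliary
matrix units. It then connects consecutive scales by a path whose length does
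not depend on $k$. Part~B converts this path into a fixed number of
reflections. Each reflection is truncated, and the matrix units of the finer
scale are used to make it unitary again. Iterating over all scales removes the
tails completely.

\section{Earlier results and relation to the literature}\label{sec:lit}

\subsection{Regular and compactly supported windows}

Background on Gabor frames can be found in \cite{Gr}. Existence of
well-localized windows on general lattices is due to Jakobsen--Luef~\cite{JL}
and Enstad--Thiel--Vilalta~\cite{ETV}. De Dios Pont--Liehr--Taylor~\cite{DLT}
found a topological obstruction on rational lattices, and \cite{CKP} gives the
complete classification. Caragea and Pfander~\cite{CP} refine it along the
scale of modulation spaces. They also note that a Parseval window with
exponential decay exists whenever a Schwartz window does.

Compact support costs nothing if tightness is not required, since the frame
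property survives small perturbations of the window in the Feichtinger algebra.
Tightness is an exact identity, and the usual normalization by the inverse
square root of the frame operator destroys compact support. Compactly supported
tight windows were constructed from fundamental domains by
Daubechies--Grossmann--Meyer~\cite{DGM}, Han--Wang~\cite{HW}, and
Pfander--Rashkov--Wang~\cite{PRW}. The closest result to ours is
\cite[Section~1.3]{CKP}. It gives a Parseval window in $C_c^\infty$ on every
separable lattice that admits a Schwartz window, and on certain block-zero
symplectic lattices. Appendix~C of \cite{CKP} adds a further planar example.
In all of these smooth constructions the adjoint lattice contains $d$
independent pure modulations. At critical density, Liehr~\cite{Li} showed that
some planar lattices admit no compactly supported orthonormal Gabor basis.

\subsection{Sources of the method}

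We use Rieffel's theory of modules over noncommutative tori~\cite{Ri}, whose
relation to Gabor frames was developed by Luef~\cite{Lu}. We also use Jiang's
theorems on $\mathcal Z$-stable algebras~\cite{Ji}. Both are stated where they
are needed. Section~\ref{sec:connect} adapts the approximately central
subalgebras of Blackadar--Kumjian--R{\o}rdam~\cite{BKR} so as to control their
localization. Condition (R) is modeled on Dani's correspondence~\cite{Da}, and
our Gevrey norms are of Dales--Davie type~\cite{DD}. Section~\ref{sec:refl} is
an operator version of Householder's factorization. Restoring an isometry by
writing a strictly positive defect as a sum of squares is a familiar idea for
trigonometric polynomials; compare Dritschel~\cite{Dr}. Here the squares have
to fit into one window, and the room for them is not known in advance to have
finite propagation. The descent through the scales resolves this circularity.

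\part{Localized windows across scales}

\section{The commutant algebra and tempered sequences}

Until Section~\ref{sec:ae}, $\Lambda$ satisfies the hypotheses of
Theorem~\ref{thm:explicit}. Put $\Delta=\Lambda^\circ$, so that
$\covol(\Delta)=c>1$. In the sequence from (R), pass repeatedly from a term $s$
to the first later term whose logarithm exceeds $\log s+\sqrt{\log s}$. We may
thus assume
\begin{equation}\label{eq:scales}
 s_k/s_{k-1}\to\infty,\qquad \log s_k/\log s_{k-1}\to1.
\end{equation}
By Mahler's criterion, the lattices $a_{s_k}\Delta=(a_{s_k}\Lambda)^\circ$ have
generator matrices $B_k$ in a compact set
$\mathcal K\subset\{B:|\det B|=c\}$.

\subsection{Windows as isometries}

\begin{theorem}[Janssen, Ron--Shen~\cite{Ja,RS}]\label{thm:duality}
The system $\G(g,\Lambda)$ is a Parseval frame if and only if
$\G(c^{1/2}g,\Delta)$ is orthonormal.
\end{theorem}

Let $\mathcal H=\ell^2(\Delta)\oplus L^2(\R^d)$, and let $p$ and $q=1-p$ be the
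projections onto the two summands. Write $e_\gamma$ for the standard basis of
$\ell^2(\Delta)$, and $\gamma=(x_\gamma,\omega_\gamma)$. For $\delta\in\Delta$
define a unitary $\Pi(\delta)$ on $\mathcal H$ by
\[
 \Pi(\delta)e_\gamma=e^{-2\pi i\omega_\gamma\cdot x_\delta}e_{\delta+\gamma},
 \qquad \Pi(\delta)f=\pi(\delta)f\quad(f\in L^2).
\]
Let $\Lc$ be the algebra of bounded operators commuting with every
$\Pi(\delta)$. For $h\in\mathcal H$, let $D_h$ be the operator that vanishes on
$L^2$ and sends $e_\gamma$ to $\Pi(\gamma)h$. It belongs to $\Lc$ whenever it
is bounded.

Define position and frequency operators $X=(X_j)$ and $P=(P_j)$ by
\[
 Xe_\gamma=x_\gamma e_\gamma,\quad Pe_\gamma=\omega_\gamma e_\gamma,\qquad
 Xf(t)=tf(t),\quad Pf=(2\pi i)^{-1}\nabla f.
\]
Put $V(y,\xi)=e^{2\pi i\xi\cdot X}e^{-2\pi iy\cdot P}$. Then $V(z)=\pi(z)$ on
$L^2$, and $V(z)e_\gamma=e^{-2\pi i\sigma(z,\gamma)}e_\gamma$. Hence
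\begin{equation}\label{eq:comm}
 \Pi(\delta)\Pi(\gamma)=e^{-2\pi i\sigma(\delta,\gamma)}\Pi(\gamma)\Pi(\delta),
 \qquad
 V(z)\Pi(\gamma)=e^{-2\pi i\sigma(z,\gamma)}\Pi(\gamma)V(z).
\end{equation}
In particular, conjugation by $V(z)$ preserves $\Lc$.

The \emph{propagation} $\prop(T)$ of $T\in\Lc$ is the least $r\in[0,\infty]$
such that $\mathbf 1_{S'}(X)\,T\,\mathbf 1_S(X)=0$ for all Borel sets $S,S'$ at
distance greater than $r$. It is invariant under adjoints and subadditive under
products. For each $r$, the operators with $\prop(T)\le r$ form a closed
subspace. We call $T$ \emph{smooth} if
$y\mapsto e^{2\pi iy\cdot P}Te^{-2\pi iy\cdot P}$ is $C^\infty$ in norm. We
then write $\partial_jT=[P_j,T]$, and $\partial^\beta$ for the iterated
commutators.

\begin{lemma}\label{lem:window}
Let $W=qWp\in\Lc$ be smooth, with $W^*W=p$ and $\prop(W)\le\rho$. Then
$g=c^{-1/2}We_0$ is a smooth function supported in $[-\rho,\rho]^d$, and
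$\G(g,\Lambda)$ is a Parseval frame.
\end{lemma}

\begin{proof}
The vectors $We_\delta=c^{1/2}\pi(\delta)g$ are orthonormal, so
Theorem~\ref{thm:duality} applies. The support bound follows from $Xe_0=0$.
Since $Pe_0=0$, we have $P^\beta We_0=(\partial^\beta W)e_0\in L^2$ for every
$\beta$. Hence $g$ is smooth.
\end{proof}

\subsection{Tempered sequences}

For smooth $T$ and $\rho,L>0$ put
\[
 \norm T_L=\sum_\beta\frac{\norm{\partial^\beta T}}{L^{|\beta|}\beta!^2},
 \qquad
 \norm T_{\rho,L}=\inf\sum_je^{\prop(T_j)/\rho}\norm{T_j}_L,
\]
where the infimum is over countable decompositions $T=\sum_jT_j$. By the
Leibniz rule, both are Banach $*$-algebra norms on the sets where they are
finite. They dominate the operator norm and decrease as $\rho$ and $L$
increase.

If $\prop(T)\le r$, the matrix coefficients of
$\xi\mapsto V(0,\xi)TV(0,\xi)^*$ are bounded functions with spectrum in
$[-r,r]^d$. Bernstein's inequality, together with $r\le\rho e^{r/\rho}$ and
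$\norm{\partial_jT}\le L\norm T_L$, gives
\begin{equation}\label{eq:bernstein}
 \norm{[V(y,\xi),T]}\le2\pi d\,(\rho|\xi|+L|y|)\,\norm T_{\rho,L}.
\end{equation}

\begin{definition}
For $0<\kappa<1$ write
$\norm T_{[k,\kappa]}=\norm T_{s_k^{\kappa-1},\,s_k^{\kappa+1}}$. A sequence
$T=(T_k)$ in $\Lc$ is \emph{tempered} if
$\limsup_k\norm{T_k}_{[k,\kappa]}<\infty$ for every $\kappa$. We identify
sequences that agree for large $k$. The tempered sequences form a $*$-algebra
$\Tc$, with the $C^*$-seminorm $\norm T=\limsup_k\norm{T_k}$.
\end{definition}

Thus $T_k$ is localized at time scale $s_k^{-1+o(1)}$ and at frequency scale
$s_k^{1+o(1)}$.

\begin{lemma}\label{lem:tempered}
Let $T\in\Tc$.
\begin{enumerate}[label=(\roman*)]
\item The shifted sequence $T^-=(T_{k-1})$ is tempered.
\item If $\sum c_nz^n$ has radius of convergence greater than $\norm T$, then
$\sum c_nT^n\in\Tc$.
\end{enumerate}
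\end{lemma}

\begin{proof}
By \eqref{eq:scales},
$\norm\cdot_{[k,\kappa]}\le\norm\cdot_{[k-1,\kappa/2]}$ for large $k$. This
proves (i). By submultiplicativity, (ii) follows once we show
\[
 \norm{T_k}_{[k,\kappa]}\le\norm{T_k}+o(1).
\]
Take decompositions of $T_k$ that witness the boundedness of
$\norm{T_k}_{[k,\kappa/3]}$. Let $T_k'$ be the sum of the terms of propagation
at most $s_k^{2\kappa/3-1}$. Then
$\norm{T_k-T_k'}_{[k,\kappa]}\le C\exp(-s_k^{\kappa/3}/2)$ for large $k$, while
\[
 \norm{T_k'}_{[k,\kappa]}
 \le\exp(s_k^{-\kappa/3})\bigl(\norm{T_k'}+Cs_k^{-2\kappa/3}\bigr).\qedhere
\]
\end{proof}

Suppose that $f\in\Tc$ is a projection, that $a=af$, and that $a^*a$ is close
to a positive multiple of $f$. By (ii), the polar part
$\pol(a)=a(a^*a)^{-1/2}$ is tempered. Here the inverse square root is taken in
the corner $f\Tc f$.

\section{Tempered matrix systems}

Put $N=25^d+1$. Since $c>1$ is irrational, two late consecutive convergents of
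its continued fraction give integers with
\begin{equation}\label{eq:convergents}
 \frac{n_1}{m_1}<c<\frac{n_2}{m_2},\qquad m_1n_2-m_2n_1=1,\qquad
 n_t>m_t\ge2N+2\quad(t=1,2).
\end{equation}

\begin{definition}
A \emph{matrix system} is a family $v=(v_{t,i})$, with $t\in\{1,2\}$ and
$1\le i\le m_t+n_t$, such that $f_t:=v_{t,1}$ is a projection and
\[
 v_{t,i}^*v_{t',i'}=\delta_{tt'}\delta_{ii'}f_t,\qquad
 \sum_t\sum_{i\le m_t}v_{t,i}v_{t,i}^*=p,\qquad
 \sum_t\sum_{i>m_t}v_{t,i}v_{t,i}^*=q.
\]
We call $t$ the \emph{type} of $v_{t,i}$.
\end{definition}

A matrix system cuts $p$ and $q$ into small pieces of two types, and $q$ has
more pieces of each type. The operator
\begin{equation}\label{eq:W}
 W=\sum_t\sum_{i\le m_t}v_{t,m_t+i}\,v_{t,i}^*
\end{equation}
satisfies $W=qWp$ and $W^*W=p$.

For $B\in\mathcal K$, let $\Lc_B$ be the algebra $\Lc$ formed with
$B\Z^{2d}$ in place of $\Delta$. Let $\mathcal C_B\subset\Lc_B$ be the
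$C^*$-algebra generated by $q$, the $D_{e_\delta}$, and the $D_g$ with $g$ in
the Schwartz class. Its corner $\mathsf A=p\,\mathcal C_Bp$ is a noncommutative
torus. This torus is not rational, since its defining skew matrix has Pfaffian
$\pm c$.

\begin{theorem}[Rieffel~{\cite[Sections~2--3, Theorems~6.1 and~7.1]{Ri}}]
\label{thm:rieffel}
The space $\mathsf E=q\,\mathcal C_Bp$ is a finitely generated projective
$\mathsf A$-module of canonical trace $c$, and
$\mathcal C_B=\operatorname{End}_{\mathsf A}(\mathsf A\oplus\mathsf E)$.
Over a noncommutative torus that is not rational, every class in $K_0$ of
positive trace is the class of a projective module, and projective modules with
the same class are isomorphic.
\end{theorem}

\begin{proposition}\label{prop:system}
There are a matrix system $v$ in $\Tc$ and finitely many $b_{t,j}\in\Tc$ such
that $\norm{1-\sum_jb_{t,j}f_tb_{t,j}^*}<1$ for $t=1,2$.
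\end{proposition}

\begin{proof}
\textbf{Step 1: a fixed lattice.}
Fix $B\in\mathcal K$. By \eqref{eq:convergents}, the classes
$n_2[\mathsf A]-m_2[\mathsf E]$ and $m_1[\mathsf E]-n_1[\mathsf A]$ have
positive trace. Theorem~\ref{thm:rieffel} gives modules $F_1,F_2$ in these
classes and isomorphisms
\[
 \mathsf A\cong F_1^{m_1}\oplus F_2^{m_2},\qquad
 \mathsf E\cong F_1^{n_1}\oplus F_2^{n_2}.
\]
By polar decomposition these may be taken unitary, and they define a matrix
system in $\mathcal C_B$. The same theorem shows that
$\mathsf A\oplus\mathsf E$ is a summand of a power of $F_t$, with an exponent
that depends only on the traces. Hence $1=\sum_jb_{t,j}f_tb_{t,j}^*$ for
contractions $b_{t,j}\in\mathcal C_B$, whose number is independent of $B$.

\smallskip\noindent\textbf{Step 2: polynomials.}
Consider the functions $g\in C_c^\infty$ whose derivatives of order $\beta$ are
bounded by $C_g^{|\beta|+1}\beta!^2$. They are dense in the Schwartz class. A
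\emph{polynomial} will mean a fixed $*$-polynomial $F$ in the symbols $q$,
$D_{e_{Bn}}$ with $n\in\Z^{2d}$, and $D_g$ with $g$ of this kind. It defines
operators $F(B)\in\Lc_B$, and these are dense in $\mathcal C_B$.

Each generator has propagation bounded uniformly for $B\in\mathcal K$. Moreover
$\partial^\beta D_g=D_{P^\beta g}$, and for functions with a given compact
support, $\norm{D_g}$ is controlled by a fixed number of derivatives of $g$.
Thus, for some constant $C=C(F)$,
\begin{equation}\label{eq:polybound}
 \norm{F(B)}_{C,C}\le C,\qquad B\in\mathcal K.
\end{equation}

The norms of the four corners of $F(B)$ depend continuously on $B$. By the
identity $\norm T^2=\norm{T^*T}$, it suffices to check the diagonal corners.
The corner $pF(B)p$ is a twisted convolution operator. By Janssen's identity
\begin{equation}\label{eq:janssen}
 D_gD_h^*=c^{-1}\sum_{\mu\in(B\Z^{2d})^\circ}\ip g{\pi(\mu)h}\,\pi(\mu),
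\end{equation}
the corner $qF(B)q$ is a series in the operators $\pi(\mu)$. In both cases the
coefficients form a continuous $\ell^1(\Z^{2d})$-valued function of $B$. The
operator norm of such a series $T$ is at most the $\ell^1$ norm of its
coefficients. It is at least their $\ell^2$ norm, because the zeroth
coefficient is a tracial state. If the coefficients of $T$ are supported in
$[-R,R]^{2d}$, the $\ell^1$ norm of the coefficients of $(T^*T)^n$ therefore
lies between $\norm T^{2n}$ and $(4Rn+1)^d\norm T^{2n}$. This $\ell^1$ norm is
continuous in $B$, so $\norm T$ is a uniform limit of continuous functions.
The general case follows by approximation in $\ell^1$.

\smallskip\noindent\textbf{Step 3: rescaling.}
Fix a small $\eps>0$. At each $B_0\in\mathcal K$, approximate the elements of
Step~1 within $\eps$ by polynomials. By Step~2, these polynomials are bounded
and satisfy the required relations up to $O(\eps)$ on a neighborhood of $B_0$.
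Finitely many such neighborhoods cover $\mathcal K$. For each $k$, choose one
that contains $B_k$, and evaluate its polynomials at $B_k$.

The unitary given by $e_{a_s\gamma}\mapsto e_\gamma$ and
$f\mapsto s^{d/2}f(s\,\cdot)$, with $s=s_k$, identifies $\Lc_{B_k}$ with $\Lc$.
It carries $\norm\cdot_{\rho,L}$ to $\norm\cdot_{\rho/s,\,sL}$. By
\eqref{eq:polybound}, we obtain tempered sequences that satisfy the relations
up to $O(\eps)$.

They are made exact by the usual perturbation of matrix units. Treat the
$v_{t,i}$ in turn, beginning with $v_{t,1}$ for each type, and let $e$ be the
part of $p$ or $q$ not yet used. Replace $v_{t,1}$ by the projection
\[
 \tfrac12+\tfrac12(2h-1)\bigl(1+4(h^2-h)\bigr)^{-1/2},
\]
where $h$ is the real part of $ev_{t,1}e$. For $i>1$, replace $v_{t,i}$ by
$\pol(ev_{t,i}f_t)$. These elements are tempered by
Lemma~\ref{lem:tempered}, and each changes by $O(\eps)$. At the end, the unused
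parts of $p$ and $q$ are projections of norm $O(\eps)$, hence zero.
\end{proof}

\section{Connecting consecutive scales}\label{sec:connect}

The shifted family $v^-$ is again a matrix system in $\Tc$. We show that $v$
and $v^-$ are connected by a path. Since this is a single statement about
$\Tc$, the path has the same length at every scale.

\subsection{Almost central time--frequency shifts}

Fix an irrational $\theta\in(0,1)$. In this subsection, $C$ denotes constants
that depend only on $\mathcal K$, $\theta$, and $\tau$.

\begin{lemma}\label{lem:dioph}
For $B\in\mathcal K$ and $0<\eta<1/2$, there are
$\delta,\delta'\in B\Z^{2d}$ and $\mu,\mu'\in(B\Z^{2d})^\circ$, all of norm at
most $\eta^{-C}$, such that
\[
 |\mu-\delta|+|\mu'-\delta'|\le C\eta,\qquad
 \dist\bigl(\sigma(\delta,\delta')-\theta,\Z\bigr)\le\eta.
\]
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_{2d}$ be the columns of $B$, and put
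$\Theta=(\sigma(b_i,b_j))_{i,j}$. For an integer $l$, let $\vartheta(l)$ be the
largest distance from an entry of $l\Theta$ to $\Z$. Each $lb_i$ lies within
$C\vartheta(l)$ of the adjoint lattice.

By Dirichlet's theorem, some positive integer at most $\eta^{-C}$ has
$\vartheta\le\eta^2/2$. Multiplying it by $\lceil1/\eta\rceil$ gives $l_1$ with
\[
 \eta^{-1}\le l_1\le\eta^{-C},\qquad \vartheta(l_1)\le\eta.
\]
A second application gives $1\le l_2\le\eta^{-C}$ with
$\vartheta(l_2)\le\eta/l_1$. The matrix $l_2\Theta$ has Pfaffian $\pm l_2^dc$,
and it lies within $\vartheta(l_2)$ of a skew integer matrix. Therefore
\[
 \dist(l_2^dc,\Z)\le Cl_2^{d-1}\vartheta(l_2).
\]
Condition (D) now gives $\vartheta(l_2)\ge\eta^{C}$.

By skew-symmetry there are $i,j$ with
$l_2\Theta_{ij}\equiv\vartheta(l_2)\pmod1$. Put
\[
 m=\Bigl\lfloor\frac{\theta}{l_1\vartheta(l_2)}\Bigr\rfloor,\qquad
 \delta=l_1b_i,\qquad \delta'=ml_2b_j.
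\]
Then $m\le\eta^{-C}$ and
$\vartheta(ml_2)\le m\vartheta(l_2)\le1/l_1\le\eta$, which provides $\mu$ and
$\mu'$. Finally, $\sigma(\delta,\delta')\equiv ml_1\vartheta(l_2)\pmod1$, and
this number lies within $l_1\vartheta(l_2)\le\eta$ of $\theta$.
\end{proof}

Let $\mathcal M$ be the $C^*$-algebra obtained by completing $\Tc$ modulo its
elements of seminorm zero.

\begin{lemma}\label{lem:central}
For every finite set $\mathcal F\subset\Tc$ there are unitaries $U,U'\in\Tc$
whose images in $\mathcal M$ commute with $\mathcal F$ and satisfy
$UU'=e^{2\pi i\theta}U'U$.
\end{lemma}

\begin{proof}
By \eqref{eq:bernstein}, there are numbers $1\le\ell_k=s_k^{o(1)}$ such that,
for large $k$,
\[
 \norm{[V(a_{s_k}^{-1}z),T_k]}\le\ell_k|z|,\qquad
 z\in\R^{2d},\quad T\in\mathcal F.
\]
Apply Lemma~\ref{lem:dioph} to $B_k$ with $\eta=1/(k\ell_k)$, and map the four
vectors by $a_{s_k}^{-1}$. This gives $\delta,\delta'\in\Delta$ and
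$\mu,\mu'\in\Lambda$. Put
\[
 U_k=V(\mu-\delta)\Pi(\delta),\qquad U_k'=V(\mu'-\delta')\Pi(\delta').
\]
These operators belong to $\Lc$ by \eqref{eq:comm}, because
$\sigma(\Lambda,\Delta)\subset\Z$.

The operator $U_k$ shifts time and frequency by $\delta$ on $\ell^2(\Delta)$
and by $\mu$ on $L^2$. Since $\eta^{-C}=s_k^{o(1)}$, we have
$\prop(U_k)\le s_k^{-1+o(1)}$ and
$\norm{\partial^\beta U_k}\le s_k^{(1+o(1))|\beta|}$. Thus $U$ is tempered.
Since $T_k$ commutes with $\Pi(\delta)$,
\[
 \norm{[U_k,T_k]}=\norm{[V(\mu-\delta),T_k]}\le C/k,\qquad T\in\mathcal F.
\]
The same statements hold for $U'$.

Modulo $1$, both $\sigma(\mu-\delta,\delta')$ and $\sigma(\delta,\mu'-\delta')$
equal $-\sigma(\delta,\delta')$. The operators $V(\mu-\delta)$ and
$V(\mu'-\delta')$ commute up to $O(\eta^2)$. Hence \eqref{eq:comm} gives
\[
 \norm{U_kU_k'-e^{2\pi i\sigma(\delta,\delta')}U_k'U_k}=O(\eta^2),
\]
and the scalar factor tends to $e^{2\pi i\theta}$.
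\end{proof}

\subsection{A path of matrix systems}

A $C^*$-algebra is \emph{$\mathcal Z$-stable} if it absorbs the Jiang--Su
algebra tensorially. The irrational rotation algebra $A_\theta$ is nuclear and
$\mathcal Z$-stable \cite{BKR,TW}. A projection is \emph{full} if it lies in no
proper closed ideal.

\begin{theorem}[Jiang~{\cite[Theorems~1(a) and~2]{Ji}}]\label{thm:jiang}
In a unital $\mathcal Z$-stable $C^*$-algebra, full projections with the same
$K_0$-class are Murray--von Neumann equivalent. The natural map from the group
of components of the unitary group to $K_1$ is an isomorphism.
\end{theorem}

\begin{proposition}\label{prop:path}
For every $\eps_0>0$ there are finitely many unitaries $u_j\in\Tc$, commuting
with $p$ and satisfying $\norm{u_j-1}<\eps_0$, whose product $u$ satisfies
$uvu^*=v^-$.
\end{proposition}

\begin{proof}
Let $\mathcal C\subset\mathcal M$ be the $C^*$-algebra generated by the
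elements of Proposition~\ref{prop:system} and their shifts. The projections
$f_t$ and $f_t^-$ are full in $\mathcal C$, and hence so are $p$ and $q$.
Lemma~\ref{lem:central} gives a unital $*$-homomorphism
\[
 \mathcal N:=\mathcal C\otimes A_\theta\longrightarrow\mathcal M
\]
that extends the inclusion of $\mathcal C$. The algebra $\mathcal N$ is
$\mathcal Z$-stable, as are its corners by projections of $\mathcal C$.

In $K_0(\mathcal N)$ we have
\[
 [p]=m_1[f_1]+m_2[f_2],\qquad [q]=n_1[f_1]+n_2[f_2],
\]
and the same relations hold for $f_1^-,f_2^-$. The coefficient matrix has
determinant one, so $[f_t]=[f_t^-]$. Theorem~\ref{thm:jiang} gives
$c_t\in\mathcal N$ with $c_t^*c_t=f_t$ and $c_tc_t^*=f_t^-$. Then
\[
 \widehat u=\sum_{t,i}v_{t,i}^-\,c_t\,v_{t,i}^*
\]
is a unitary that commutes with $p$ and conjugates $v$ into $v^-$.

Replace $c_t$ by $c_tz_t$, where $z_t$ is a unitary of $f_t\mathcal Nf_t$.
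This changes the $K_1$-classes of $p\widehat u$ and $q\widehat u$ by
$m_1[z_1]+m_2[z_2]$ and $n_1[z_1]+n_2[z_2]$, respectively. By fullness and
Theorem~\ref{thm:jiang}, the classes $[z_t]\in K_1(\mathcal N)$ can be
prescribed freely. Using the determinant again, we can make the classes of both
$p\widehat u$ and $q\widehat u$ vanish. By Theorem~\ref{thm:jiang}, these
unitaries are then connected to the identities of their corners. Thus
$\widehat u$ is a finite product of exponentials $e^{h_j}$, with $h_j$
skew-adjoint, commuting with $p$, and of norm less than $\eps_0/2$.

Map the $h_j$ to $\mathcal M$ and approximate them by elements of $\Tc$ with
the same three properties. The product of the resulting exponentials conjugates
$v$ into a matrix system $v'$ in $\Tc$ that is as close to $v^-$ as we wish.
The element $y=\sum_{t,i}v_{t,i}^-v_{t,i}'^*$ is close to $1$, and it satisfies
$yv_{t,i}'=v_{t,i}^-y$ and $yv_{t,i}'^*=(v_{t,i}^-)^*y$. Hence $\pol(y)$
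conjugates $v'$ into $v^-$ and commutes with $p$. It is the last factor
required.
\end{proof}

\part{Exact compact support}

\section{Factorization into reflections}\label{sec:refl}

Only a part of the matrix system will be given finite propagation.

\begin{definition}
A \emph{core} is a family $\x=(W,(r_{t,i}))$, with $t\in\{1,2\}$ and
$1\le i\le2N+1$, such that $f_t:=r_{t,1}$ is a projection and
\[
 W=qWp,\qquad r_{t,i}=pr_{t,i}p,\qquad W^*W=p,\qquad
 r_{t,i}^*r_{t',i'}=\delta_{tt'}\delta_{ii'}f_t.
\]
Its \emph{slots of type $t$} are the $r_{t,i}$ on the side $p$ and the
$Wr_{t,i}$ on the side $q$. An element $y$ is \emph{admissible} for $\x$ if,
for some type $t$,
\begin{itemize}
\item $y^*y=f_t$;
\item $y$ lies on one side, that is, $y=py$ or $y=qy$;
\item $z^*y=0$ for $N$ of the slots $z$ of type $t$ on that side.
\end{itemize}
\end{definition}

A matrix system determines a core, by \eqref{eq:W} and $r_{t,i}=v_{t,i}$. For a
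core $\x$ in $\Tc$, let $\Gamma(\x)$ be the group generated by the reflections
$R(y)=1-2yy^*$ with $y\in\Tc$ admissible. These are self-adjoint unitaries that
commute with $p$.

\begin{lemma}\label{lem:householder}
There is $\eps_0>0$ with the following property. Let $\x$ be the core of a
matrix system in $\Tc$, and let $u\in\Tc$ be a unitary that commutes with $p$
and satisfies $\norm{u-1}<\eps_0$. Then $u\x u^*=w\x w^*$ for some
$w\in\Gamma(\x)$.
\end{lemma}

\begin{proof}
Denote the matrix system by $v$. ``Close'' will mean within a constant multiple
of $\eps_0$, the constant depending only on $m_1$ and $m_2$. We work on one
side at a time. On the side $p$, let $\mathcal V$ be the set of slots. On the
side $q$, let $\mathcal V$ be the set of all $v_{t,m_t+i}$ with $i\le m_t$; it
contains the slots. By \eqref{eq:convergents}, on each side there is a spare
element of $v$ of each type that is not in $\mathcal V$.

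\smallskip\noindent\textbf{Step 1: moving one element.}
Let $a\in\mathcal V$ have type $t$. Let $a'$ lie on the same side, be close to
$a$, and satisfy $a'^*a'=f_t$. We claim that there is $w\in\Gamma(\x)$, close
to $1$ and trivial on the other side, such that $wa=a'$, and $wb=b$ for every
$b\in\mathcal V\setminus\{a\}$ with $b^*a'=0$.

Let $o$ be a spare element of type $t$. Choose disjoint sets $I_1,I_2$, each
consisting of $N$ slots of type $t$ different from $a$. Assume first that $a'$
is orthogonal to all the slots in one of these two sets. Put
$a''=a\pol(a^*a')$, so that $a''^*a'$ is self-adjoint. The elements
\[
 y_1=\frac{a-o}{\sqrt2},\qquad y_2=\frac{a''-o}{\sqrt2},\qquad
 y_3=a'',\qquad y_4=\pol(a''+a')
\]
are admissible, and their reflections act in turn by
\[
 a\longmapsto o\longmapsto a''\longmapsto-a''\longmapsto a'.
\]
The last step uses $(a''+a')^*(a''+a')=2(a''+a')^*a''$. Since $y_2$ is close to
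$y_1$ and $y_4$ is close to $y_3$, the product $w=R(y_4)R(y_3)R(y_2)R(y_1)$ is
close to $1$. It fixes every element orthogonal to $a$, $a'$, and $o$. This
proves the claim in the special case.

In general, put $e=aa^*+oo^*+\sum_{z\in I_1}zz^*$. The element
$a_1=\pol(ea')$ is orthogonal to $I_2$. The special case gives $w_1$ with
$w_1a=a_1$ and $w_1(1-e)=1-e$. Then
\[
 a_2:=w_1^*a'=a\,(a'^*ea')^{1/2}+(1-e)a'
\]
is orthogonal to $I_1$, so the special case also gives $w_2$ with $w_2a=a_2$.
Take $w=w_1w_2$. For $b$ as in the claim, $b^*e$ equals $b^*$ or $0$. Hence
$b^*a_1=b^*a_2=0$, and both factors fix $b$.

\smallskip\noindent\textbf{Step 2: moving all elements of $\mathcal V$.}
Suppose that each $a\in\mathcal V$ has a close target $a'$ on the same side,
and that $a'^*b'=a^*b$ for all $a,b\in\mathcal V$. Apply Step~1 to the first
element, and multiply all targets by the inverse of the resulting unitary. The
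first target is now the first element itself, and the other targets are
orthogonal to it. Later applications of Step~1 therefore fix it. Continuing in
this way, we obtain $w\in\Gamma(\x)$, close to $1$ and trivial on the other
side, with $wa=a'$ for all $a\in\mathcal V$.

\smallskip\noindent\textbf{Step 3: the two sides.}
On the side $p$, use the targets $ur_{t,i}$, and call the result $w_p$. Since
$w_pr_{t,i}=ur_{t,i}$ and in particular $w_pf_t=uf_t$, we have
$w_pr_{t,i}w_p^*=ur_{t,i}u^*$. On the side $q$, give
$v_{t,m_t+i}=Wv_{t,i}$ the target $uWu^*w_pv_{t,i}$. The result $w_q$ satisfies
$w_qW=uWu^*w_p$. Thus $w=w_qw_p$ has the required property.
\end{proof}

From now on, $\x=(\x_k)$ is the core of the matrix system in
Proposition~\ref{prop:system}.

\begin{proposition}\label{prop:word}
There are $y_1,\ldots,y_K\in\Tc$, admissible for $\x$, such that
\[
 \x_{k-1}=w_k\x_kw_k^*,\qquad w_k=R(y_{1,k})\cdots R(y_{K,k}),
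\]
for all large $k$.
\end{proposition}

\begin{proof}
If $w\in\Gamma(\x)$, then $\Gamma(w\x w^*)=w\Gamma(\x)w^*=\Gamma(\x)$. We can
therefore apply Lemma~\ref{lem:householder} successively to the unitaries of
Proposition~\ref{prop:path} without leaving $\Gamma(\x)$.
\end{proof}

\section{Reflections of finite propagation}

We now use one norm for all scales. Let $\Bb$ be the Banach $*$-algebra of
smooth $T\in\Lc$ for which
\[
 \norm T_\Bb=\sum_\beta\frac{\norm{\partial^\beta T}}{\beta!^{12}}<\infty.
\]
Put
\[
 \rho_k=s_k^{-1/2},\qquad \eps_k=\exp(-s_k^{1/4}).
\]

\begin{lemma}\label{lem:truncate}
Let $T\in\Tc$. Then $\norm{T_k}_\Bb\le\eps_k^{-o(1)}$. For large $k$ there is
$T_k^0\in\Bb$ with $\prop(T_k^0)\le\rho_k$ and
$\norm{T_k-T_k^0}_\Bb\le\eps_k^2$.
\end{lemma}

\begin{proof}
Since $L^n/n!^{10}\le\exp(10L^{1/10})$, we have
$\norm\cdot_\Bb\le\exp(10dL^{1/10})\norm\cdot_L$. Take $\kappa=1/10$ and
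$L=s_k^{1.1}$. This gives the first assertion. For the second, take a
decomposition that bounds $\norm{T_k}_{[k,\kappa]}$, and keep the terms of
propagation at most $\rho_k$. The error in $\Bb$ is at most
$C\exp(10ds_k^{0.11}-s_k^{0.4})$.
\end{proof}

If $T$ lies in one of the four corners defined by $p$ and $q$, we take $T_k^0$
in the same corner. Cores in $\Bb$ form a closed subset of the Banach space
\[
 \mathfrak X=q\Bb p\oplus(p\Bb p)^{4N+2},
\]
which carries the maximum norm. The propagation of a tuple is the largest
propagation of its entries. Let $\mathcal U_k\subset\mathfrak X$ be the closed
ball of radius $\eps_k$ about $\x_k$.

\begin{proposition}\label{prop:Phi}
For all large $k$ there is a map $\Phi_k:\mathcal U_k\to\mathfrak X$ with the
following properties.
\begin{enumerate}[label=(\roman*)]
\item $\norm{\Phi_k(\widetilde\x)-\x_{k-1}}\le\eps_k^{1/4}$ for all
$\widetilde\x\in\mathcal U_k$.
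\item $\Phi_k$ is Lipschitz with constant $\eps_k^{-1/2}$.
\item If $\widetilde\x$ is a core, then so is $\Phi_k(\widetilde\x)$.
\item If $\prop(\widetilde\x)\le\rho_k$, then
$\prop(\Phi_k(\widetilde\x))\le(64K+1)\rho_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\eps=\eps_k$ and $\rho=\rho_k$. All norms in this proof are those of
$\Bb$.

\smallskip\noindent\textbf{Step 1: splitting by time offset.}
Choose $\chi\in C_c^\infty(\R^d)$, supported in $[-1,1]^d$, whose integer
translates sum to $1$. For $\nu\in\{-12,\ldots,12\}^d$ put
$\chi_\nu(x)=\chi(x/\rho-\nu)$, and define
\[
 S_\nu h=\int\widehat{\chi_\nu}(\xi)\,V(0,\xi)hV(0,\xi)^*\,d\xi,
 \qquad h\in p\Bb p,
\]
as a weak integral. This multiplies the matrix entry
$\ip{he_\gamma}{e_{\gamma'}}$ by $\chi_\nu(x_{\gamma'}-x_\gamma)$. We call
$x_{\gamma'}-x_\gamma$ the \emph{offset} of the entry. Since $X$ and $P$
commute on $\ell^2(\Delta)$, the map $S_\nu$ is bounded on $p\Bb p$ by
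$\norm{\widehat\chi}_{L^1}$. Add the map
$S_\infty=\mathrm{id}-\sum_\nu S_\nu$. We then have $N$ maps, bounded uniformly
in $k$, whose sum is the identity. Moreover, $S_\infty h=0$ whenever
$\prop(h)\le12\rho$. Below, sums over $\nu$ include $\nu=\infty$.

\smallskip\noindent\textbf{Step 2: the corrected reflection.}
Let $y=y_{j,k}$ be one of the admissible elements of
Proposition~\ref{prop:word}, of type $t$. Let $y^0$ be its truncation from
Lemma~\ref{lem:truncate}. Label by $\nu$ the $N$ slots to which $y$ is
orthogonal.

Given $\widetilde\x=(\widetilde W,(\widetilde r_{t,i}))\in\mathcal U_k$, not
necessarily a core, put $f=\widetilde r_{t,1}$. Let $z_\nu$ be the elements
$\widetilde r_{t,i}$ or $\widetilde W\widetilde r_{t,i}$ that correspond to the
labeled slots. Define
\[
 b=\Bigl(1-\sum_\nu z_\nu z_\nu^*\Bigr)y^0f,\qquad
 E=f^*f-b^*b,\qquad G_\nu(h)=f\,(S_\nu h)\,f.
\]
If $\widetilde\x$ and $y^0$ are replaced by $\x_k$ and $y$, then $b=y$ and
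$E=0$. By Lemma~\ref{lem:truncate}, all the factors involved have norm at most
$\eps^{-o(1)}$. Hence
\[
 \norm{b-y}+\norm E\le\eps^{1-o(1)}.
\]

Put $\alpha=\eps^{1/3}$ and $\alpha'=(1-N\alpha^2)^{1/2}$. Consider the
equation
\begin{equation}\label{eq:fixed}
 h=\frac{\alpha'^2}{2\alpha^2}\,E-\frac12\sum_\nu G_\nu(h)^*G_\nu(h)
\end{equation}
for self-adjoint $h\in p\Bb p$ with $\norm h\le\eps^{1/4}$. On this ball, the
first term has norm at most $\eps^{1/3-o(1)}$. The second has norm at most
$\eps^{1/2-o(1)}$ and Lipschitz constant at most $\eps^{1/4-o(1)}$. The
contraction principle gives a unique solution $h$. As a function of
$\widetilde\x$, it has Lipschitz constant at most $\eps^{-2/3-o(1)}$. Set
\[
 \widetilde y=\alpha'b+\alpha\sum_\nu z_\nu\bigl(f+G_\nu(h)\bigr).
\]
This element lies in the same corner as $y$, and
\begin{equation}\label{eq:yest}
 \norm{\widetilde y-y}\le\eps^{1/3-o(1)},\qquad
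 \operatorname{Lip}(\widetilde\x\mapsto\widetilde y)\le\eps^{-1/3-o(1)}.
\end{equation}

\smallskip\noindent\textbf{Step 3: exactness.}
Suppose that $\widetilde\x$ is a core. Then $f$ is a projection,
$z_\nu^*z_{\nu'}=\delta_{\nu\nu'}f$, and $z_\nu^*b=0$. Equation
\eqref{eq:fixed} shows that $h=fhf$, so $\sum_\nu G_\nu(h)=h=h^*$. Therefore
\begin{align*}
 \widetilde y^*\widetilde y
 &=\alpha'^2(f-E)+\alpha^2\Bigl(Nf+2h+\sum_\nu G_\nu(h)^*G_\nu(h)\Bigr)\\
 &=\alpha'^2(f-E)+N\alpha^2f+\alpha'^2E=f.
\end{align*}
Thus $R(\widetilde y)$ is unitary.

\smallskip\noindent\textbf{Step 4: propagation.}
Suppose instead that $\prop(\widetilde\x)\le\rho$. Then
\[
 \prop(z_\nu)\le2\rho,\qquad \prop(b)\le6\rho,\qquad \prop(E)\le12\rho.
\]
If $\prop(h)\le12\rho$, then $G_\infty(h)=0$. For the other $\nu$, all nonzero
entries of $G_\nu(h)$ have offsets in $\rho\nu+[-3\rho,3\rho]^d$. In the
product $G_\nu(h)^*G_\nu(h)$ the center $\rho\nu$ cancels, so this product has
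propagation at most $6\rho$. The right side of \eqref{eq:fixed} therefore
preserves the closed condition $\prop(h)\le12\rho$. Iterating from $h=0$ shows
that the solution satisfies this condition. Hence
$\prop(\widetilde y)\le16\rho$ and $\prop(R(\widetilde y))\le32\rho$.

\smallskip\noindent\textbf{Step 5: the map $\Phi_k$.}
Carry out Step~2 for $j=1,\ldots,K$, and put
\[
 \widetilde w=R(\widetilde y_1)\cdots R(\widetilde y_K),\qquad
 \Phi_k(\widetilde\x)=\widetilde w\,\widetilde\x\,\widetilde w^*.
\]
The operator $\widetilde w$ commutes with $p$, so
$\Phi_k(\widetilde\x)\in\mathfrak X$. Since $K$ does not depend on $k$,
properties (i) and (ii) follow for large $k$ from \eqref{eq:yest} and
Proposition~\ref{prop:word}. Step~3 gives (iii), and Step~4 gives (iv).
\end{proof}

\section{Descent through the scales
(proof of Theorem~\ref{thm:explicit})}

Let $\rho>0$. By \eqref{eq:scales}, we can choose $k_0$ so large that
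$\rho_{k_0}\le\rho$ and, for every $k>k_0$, Proposition~\ref{prop:Phi} applies
and
\[
 \eps_k^{1/4}\le\eps_{k-1}^2,\qquad (64K+1)\rho_k\le\rho_{k-1}.
\]
Then $\Phi_k$ maps $\mathcal U_k$ into $\mathcal U_{k-1}$. For $n>k_0$ put
\[
 \Psi_n=\Phi_{k_0+1}\circ\cdots\circ\Phi_n:
 \mathcal U_n\longrightarrow\mathcal U_{k_0}.
\]
Since $\eps_k\le\eps_{k-1}^8$, the Lipschitz constant of $\Psi_n$ is at most
\[
 \prod_{k_0<k\le n}\eps_k^{-1/2}\le\eps_n^{-1}.
\]

We evaluate $\Psi_n$ at two nearby points. The first is the core $\x_n$. By
Proposition~\ref{prop:Phi}(iii), $\Psi_n(\x_n)$ is a core, and by (i),
\[
 \norm{\Psi_{n+1}(\x_{n+1})-\Psi_n(\x_n)}
 \le\eps_n^{-1}\norm{\Phi_{n+1}(\x_{n+1})-\x_n}\le\eps_n.
\]
Hence these cores converge in $\mathfrak X$ to a core $\x_\infty$.

The second point is the truncation $\x_n^0$ from Lemma~\ref{lem:truncate}. It
need not be a core, but its propagation is at most $\rho_n$. Repeated use of
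Proposition~\ref{prop:Phi}(iv) gives $\prop(\Psi_n(\x_n^0))\le\rho_{k_0}$.
Moreover,
\[
 \norm{\Psi_n(\x_n^0)-\Psi_n(\x_n)}\le\eps_n^{-1}\eps_n^2\longrightarrow0.
\]
Thus $\x_\infty$ is also a limit of tuples of propagation at most $\rho$.

The first entry $W$ of $\x_\infty$ is therefore smooth and satisfies $W=qWp$,
$W^*W=p$, and $\prop(W)\le\rho$. Lemma~\ref{lem:window} completes the proof of
Theorem~\ref{thm:explicit}.\qed

\section{Almost every lattice (proof of Theorem~\ref{thm:main})}\label{sec:ae}

\begin{lemma}\label{lem:ae}
Almost every lattice satisfies \textup{(D)} and \textup{(R)}.
\end{lemma}

\begin{proof}
Almost every real number is Diophantine, which gives (D). The lattices of a
fixed covolume form a copy of $SL_{2d}(\R)/SL_{2d}(\Z)$. By Moore's
theorem~\cite{Mo}, the map $a_e$ acts ergodically on this space with respect to
the invariant probability measure. Fix a compact set of positive measure. By
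Birkhoff's theorem, for almost every $\Lambda$ the integers $n\ge1$ for which
$a_{e^n}\Lambda$ lies in this set have a positive asymptotic density. List them
as $j_1<j_2<\cdots$. Then $j_{k+1}/j_k\to1$, so (R) holds with $s_k=e^{j_k}$.
Integration over the covolume finishes the proof.
\end{proof}

The implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a) in
Theorem~\ref{thm:main} are immediate. The implication (a)$\Rightarrow$(d) holds
for every lattice, by the density and Balian--Low theorems; see
\cite[Section~1.2]{CKP}.

A translate of a Parseval window is again a Parseval window. Hence
Theorem~\ref{thm:explicit} and Lemma~\ref{lem:ae} give (d)$\Rightarrow$(b) for
almost every lattice. Finally, the Fourier transform maps $\G(g,\Lambda)$, up
to phases, onto $\G(\widehat g,\Lambda')$, where
$\Lambda'=\{(\omega,-x):(x,\omega)\in\Lambda\}$. The map
$\Lambda\mapsto\Lambda'$ preserves covolume and null sets. Applying
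(d)$\Rightarrow$(b) to $\Lambda'$ gives (d)$\Rightarrow$(c).\qed

\section{Several windows (proof of Theorem~\ref{thm:multi})}

Take $\mathcal H=\ell^2(\Delta)\oplus L^2(\R^d)^Q$, with $\Pi$, $X$, and $P$
acting diagonally on the copies of $L^2$. The module in
Theorem~\ref{thm:rieffel} becomes $\mathsf E^Q$, whose trace $Qc$ is irrational
and greater than one. In \eqref{eq:convergents}, use convergents of $Qc$
instead of $c$. In Proposition~\ref{prop:system}, the $q$-corner becomes a
$Q\times Q$ matrix of series, to which the continuity argument applies
entrywise. The rest of the proof is unchanged.

We obtain a smooth $W=qWp$ with $W^*W=p$ and $\prop(W)\le\rho$. Write
$c^{-1/2}We_0=(g_1,\ldots,g_Q)$. As in Lemma~\ref{lem:window}, the $g_j$ are
smooth and supported in $[-\rho,\rho]^d$. The identity $W^*W=p$ says that
$c\sum_j\ip{g_j}{\pi(\delta)g_j}$ equals $1$ for $\delta=0$ and vanishes for
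all other $\delta\in\Delta$. By Janssen's identity \eqref{eq:janssen}, applied
with the roles of the two lattices interchanged, the frame operator of the
combined system on $\Lambda$ is
\[
 c\sum_{\delta\in\Delta}\sum_{j=1}^Q\ip{g_j}{\pi(\delta)g_j}\,\pi(\delta)=I.
\]

Conversely, the density theorem requires $\covol(\Lambda)\le Q$ for any frame
with $Q$ windows. Lattices of integer covolume form a null set, so
Lemma~\ref{lem:ae} gives the formula for the least number of windows.\qed

\end{document}
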